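\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}{Definition}[section]

\newcommand{\M}{\mathscr{M}}
\newcommand{\Lx}{\mathscr{L}}
\newcommand{\Ac}{A^{\circ}}

\begin{document}

\title{Hopf modules and lax arrows for autonomous pseudomonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\'opez Franco's theorem that a map pseudomonoid with a right bidual is left autonomous precisely when it satisfies the theorem of Hopf modules. All five of his equivalent conditions are obtained, in an arbitrary Gray monoid. The proof takes place in a 2-category of free actions whose 1-cells are subject to no axioms. There, each condition says that the right adjoint of the multiplication is strong. Dualizations are handled directly from their definition.
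\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the proof of the structure theorem of Hopf modules for pseudomonoids in a monoidal bicategory.

For Hopf algebras the theorem goes back to \cite{LS}. It was extended to quasi-Hopf algebras in \cite{HN}, and a finite-dimensional converse was found in \cite{Sch}. L\'opez Franco \cite{LF} (see also \cite{LFthesis,LFjournal}) formulated it for any map pseudomonoid $A$. His main result is that, when $A$ has a right bidual, the theorem holds exactly when $A$ is left autonomous in the sense of \cite{DMS}, and that this can be detected on either of two 2-cells $\gamma$ and $\omega$, or on a single category of Hopf modules.

The proof in \cite{LF} rests on three pasting computations. The first shows that the unit of a comparison adjunction is invertible, the second rewrites $\gamma$ in terms of a dualization, and the third expresses the counit of the comparison adjunction at a free Hopf module in terms of $\omega$. In addition, a description of dualizations by adjunctions is quoted from \cite{DMS}.

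We need none of the three computations. We use a 2-category $\Lx$ whose 1-cells are arrows between free actions of $A$ equipped with an arbitrary 2-cell comparing the actions. The associativity axiom for that 2-cell just says that it is itself a 2-cell of $\Lx$. It therefore holds, with no verification, for anything built by composition in $\Lx$. Hopf modules form full subcategories of the hom-categories of $\Lx$, and the free ones are composites there. The first two computations are then replaced by the uniqueness of adjoints, and the third by the fact that strong arrows compose. We also prove the description of dualizations instead of quoting it. This is the only place where a calculation of any length remains.

The simplification lies in this arrangement, and the ingredients have earlier sources. The reduction to free Hopf modules by split coequalizers, and the Hopf module used to test condition (5) of the theorem, are taken from \cite{LF}. Lemma \ref{l:gamma} is an instance of Kelly's doctrinal adjunction \cite{Kelly}, and the passage between lax structures and monads by mates is found in \cite{Hermida,LF}. Closest in outlook is the work of Stroi\'nski and Zorman \cite{SZ}. For a bialgebra over a field, they interpret the structure theorem as saying that certain lax module endofunctors are strong. The condition that the right adjoint of the multiplication be a morphism of modules is central to Gaitsgory's notion of rigidity \cite[Appendix D]{Gai}; see \cite{Dec,Ramzi} for its consequences in monoidal 2-categories. Proposition \ref{p:dual} is the form, compatible with actions, of the description in \cite{DMS}, a paper supplemented and corrected in \cite{LSW}. As we recall them, \cite{LSW} contains such a form and \cite{LFthesis,LFjournal} relate Hopf modules to lax morphisms. We have not rechecked these three texts, and we claim no novelty for the statements of Propositions \ref{p:hopf} and \ref{p:dual}.

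The sections are arranged as follows.

In Section \ref{s:prelim} we fix the notation and list the coherence equations that we use.

Section \ref{s:lax} introduces $\Lx$ and its strong arrows, and in Section \ref{s:hopf} we locate the Hopf modules in $\Lx$.

In Section \ref{s:aut} we do the same for dualizations and prove the main theorem.

\section{Preliminaries on pseudomonoids}\label{s:prelim}

As in \cite{LF}, we work in a Gray monoid $\M$ \cite{DS}. The tensor product is written as juxtaposition. A dot denotes composition of 1-cells and whiskering, and $\circ$ denotes vertical composition. Thus $p\cdot Af$ means $p(A\otimes f)$. For $f:X\to X'$ and $g:Y\to Y'$ there is an invertible \emph{interchanger}
\[
c_{f,g}:fY'\cdot Xg\Rightarrow X'g\cdot fY .
\]
In each variable it is natural in 2-cells, and it takes identities to identities and composites to pasted composites. It satisfies $Zc_{f,g}=c_{Zf,g}$, $c_{fZ,g}=c_{f,Zg}$ and $c_{f,g}Z=c_{f,gZ}$.

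Throughout, $A$ is a pseudomonoid with multiplication $p:AA\to A$, unit $j:I\to A$ and invertible constraints
\[
\phi:p\cdot pA\Rightarrow p\cdot Ap,\qquad l:p\cdot jA\Rightarrow 1_A,\qquad r:p\cdot Aj\Rightarrow 1_A .
\]
We use three equations:
\begin{align}
(p\cdot A\phi)\circ(\phi\cdot ApA)\circ(p\cdot\phi A)
 &=(\phi\cdot AAp)\circ(p\cdot c_{p,p}^{-1})\circ(\phi\cdot pAA),\label{e:pent}\\
(p\cdot Al)\circ(\phi\cdot AjA)&=p\cdot rA,\label{e:tri}\\
(p\cdot Ar)\circ(\phi\cdot AAj)&=(r\cdot p)\circ(p\cdot c_{p,j}).\label{e:right}
\end{align}
The first two are the pentagon and triangle axioms. The third is a standard consequence of them \cite{Mar,Lack}.

We assume that $A$ is a \emph{map pseudomonoid}, so that there are adjunctions $j\dashv j^*$ and $p\dashv p^*$. The unit and counit of the latter are denoted by $\eta$ and $\varepsilon$. The two 2-cells that appear in the main theorem are
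\begin{gather}
\gamma:pA\cdot Ap^*\xrightarrow{\eta}p^*\cdot p\cdot pA\cdot Ap^*
\xrightarrow{\phi}p^*\cdot p\cdot Ap\cdot Ap^*
\xrightarrow{A\varepsilon}p^*\cdot p,\label{e:gamma}\\
\omega=(p^*\cdot r)\circ(\gamma\cdot Aj):pA\cdot A(p^*\cdot j)\Rightarrow p^*.\label{e:omega}
\end{gather}
In labels over arrows we usually omit the whiskering.

\section{Lax arrows between free actions}\label{s:lax}

\begin{defn}
The 2-category $\Lx$ has an object, written $AX$, for each object $X$ of $\M$. A 1-cell, or \emph{lax arrow}, is a 1-cell $h:AX\to AY$ of $\M$ with an arbitrary 2-cell
\[
\bar h:pY\cdot Ah\Rightarrow h\cdot pX,
\]
called its \emph{structure}. Identities have identity structure, and
\begin{equation}\label{e:comp}
\overline{k\cdot h}=(k\cdot\bar h)\circ(\bar k\cdot Ah).
\end{equation}
The 2-cells are the 2-cells $\xi:h\Rightarrow k$ of $\M$ that are \emph{equivariant}:
\begin{equation}\label{e:equiv}
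(\xi\cdot pX)\circ\bar h=\bar k\circ(pY\cdot A\xi).
\end{equation}
\end{defn}

There is a 2-functor $\M\to\Lx$ sending $f$ to $Af$ with structure $c_{p,f}$. A 1-cell written $Af$ always carries this structure, even if $f$ is itself a lax arrow. For each $Z$ there is also a 2-functor $\Lx\to\Lx$ sending $h$ to $hZ$ with structure $\bar hZ$, and $(Af)Z=A(fZ)$ in $\Lx$. We give $p:AA\to AI$ the structure $\phi^{-1}$.

\begin{obs}\label{o:equiv}
The 2-cells $\phi$ and $r$ are equivariant, since for them \eqref{e:equiv} is a rearrangement of \eqref{e:pent} and of \eqref{e:right} respectively. So is $c_{h,g}$, for any lax arrow $h$ and any 1-cell $g$ of $\M$: here \eqref{e:equiv} is the naturality of $c_{-,g}$ at the 2-cell $\bar h$.
\end{obs}

The domain and codomain of a structure $\bar h$ are now composites of lax arrows, so the next definition makes sense.

\begin{defn}
A lax arrow $h$ is \emph{strong} if $\bar h$ is equivariant and invertible.
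\end{defn}

\begin{lem}\label{l:closed}
The arrows $p$ and $Af$ are strong. Strong arrows are closed under composition, under $h\mapsto hZ$, and under isomorphism in $\Lx$.
\end{lem}
\begin{proof}
The first sentence follows from Observation \ref{o:equiv}. In the other three cases the new structure is a composite of invertible 2-cells of $\Lx$. This is shown, respectively, by \eqref{e:comp}, by the 2-functoriality of $(-)Z$, and by solving \eqref{e:equiv} for $\bar k$.
\end{proof}

For $f:X\to AY$ in $\M$, write $\widehat f$ for the strong arrow $pY\cdot Af:AX\to AY$. Likewise $\widehat\xi=pY\cdot A\xi$ for 2-cells. For such an $f$, and for a lax arrow $h:AX\to AY$, put
\begin{align*}
\iota_f&=(lY\cdot f)\circ(pY\cdot c_{j,f}^{-1}):\widehat f\cdot jX\Rightarrow f,\\
\kappa_h&=(h\cdot rX)\circ(\bar h\cdot AjX):\widehat{h\cdot jX}\Rightarrow h .
\end{align*}
The following is the familiar universal property of a free action.

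\begin{lem}\label{l:free}
The functor $f\mapsto\widehat f$ from $\M(X,AY)$ to $\Lx(AX,AY)$ is fully faithful, and its essential image consists of the strong arrows. Moreover, $\kappa_{\widehat f}=\widehat{\iota_f}$.
\end{lem}
\begin{proof}
The 2-cell $\iota_f$ is invertible and natural in $f$. The 2-cell $\kappa_h$ is natural in $h$ by \eqref{e:equiv}, and it is an isomorphism in $\Lx$ when $h$ is strong. So $h\mapsto h\cdot jX$ is a pseudoinverse on the full subcategory of strong arrows. Finally, the naturality of $c_{-,f}$ at $r$ gives
\[
\kappa_{\widehat f}=\bigl([(p\cdot rA)\circ(\phi^{-1}\cdot AjA)]Y\cdot Af\bigr)\circ(pY\cdot ApY\cdot Ac_{j,f}^{-1}),
\]
and the 2-cell in square brackets is $p\cdot Al$ by \eqref{e:tri}.
\end{proof}

From now on $p^*:AI\to AA$ carries the structure $\gamma$. Note that $\omega=\kappa_{p^*}$.

\begin{lem}\label{l:gamma}
The adjunction $p\dashv p^*$ lies in $\Lx$, and $\gamma$ and $\omega$ are equivariant. In particular, $p^*$ is strong if and only if $\gamma$ is invertible.
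\end{lem}
\begin{proof}
For $\varepsilon$ and $\eta$, condition \eqref{e:equiv} reads
\begin{gather*}
(\varepsilon\cdot p)\circ(p\cdot\gamma)\circ(\phi^{-1}\cdot Ap^*)=p\cdot A\varepsilon,\\
\eta\cdot pA=(p^*\cdot\phi^{-1})\circ(\gamma\cdot Ap)\circ(pA\cdot A\eta).
\end{gather*}
Each follows from \eqref{e:gamma} by one triangle identity. Hence \eqref{e:gamma} and \eqref{e:omega} are composites in $\Lx$.
\end{proof}

\section{The theorem of Hopf modules}\label{s:hopf}

We first recall the definitions of \cite{LF}. The category $\M(A,A)$ is monoidal under convolution, and it acts on $\M(AX,A)$, pseudonaturally in $X$, by $f*h=p\cdot Ah\cdot fAX\cdot p^*X$. The counits of $p\dashv p^*$ and $j\dashv j^*$ make $1_A$ a monoid, whose action is a monad
\[
\theta_X(h)=p\cdot Ah\cdot p^*X .
\]
Its multiplication $\mu_h$ is
\begin{multline}\label{e:mu}
p\cdot Ap\cdot AAh\cdot(Ap^*\cdot p^*)X
\xrightarrow{\phi^{-1},\ c_{p,h}}p\cdot Ah\cdot(pA\cdot Ap^*\cdot p^*)X\\
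\xrightarrow{mX}p\cdot Ah\cdot p^*X,
\end{multline}
where $m=(\varepsilon A\cdot p^*)\circ(pA\cdot\phi^*)$ and $\phi^*:Ap^*\cdot p^*\Rightarrow p^*A\cdot p^*$ is the mate of $\phi$. The formula for the unit will play no part.

\begin{defn}
A \emph{Hopf module} is an Eilenberg--Moore algebra for some $\theta_X$. Write $F_X$ for the free algebra functor, and let $\lambda$ be the pseudonatural transformation with components
\[
\lambda_X:\M(X,A)\to\M(AX,A)^{\theta_X},\qquad \lambda_X(f)=F_X(f\cdot j^*X).
\]
The \emph{theorem of Hopf modules holds} for $A$ when $\lambda$ is an equivalence, that is, when every $\lambda_X$ is one.
\end{defn}

The adjunction $pX\dashv p^*X$ gives a bijection between 2-cells $\nu:\theta_X(h)\Rightarrow h$ and structures $\bar h$, namely
\begin{equation}\label{e:mate}
\nu=(h\cdot\varepsilon X)\circ(\bar h\cdot p^*X),\qquad
\bar h=(\nu\cdot pX)\circ(p\cdot Ah\cdot\eta X).
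\end{equation}
By the naturality of this bijection, a 2-cell $h\Rightarrow k$ commutes with the $\nu$'s exactly when it is equivariant. We may therefore regard $\M(AX,A)^{\theta_X}$ as a full subcategory of $\Lx(AX,A)$.

\begin{prop}\label{p:hopf}
The free Hopf module $F_X(h)$ is the composite $p\cdot Ah\cdot p^*X$ in $\Lx$. The functor $\lambda_X$ is fully faithful. A Hopf module $h$ lies in its essential image if and only if $h$ is strong, if and only if $\bar h$ is invertible.
\end{prop}
\begin{proof}
When the mate $\phi^*$ is written out in $m$, the unit $\eta A$ cancels against $\varepsilon A$, leaving $m=(p^*\cdot\varepsilon)\circ(\gamma\cdot p^*)$. So \eqref{e:mu} consists of $\phi^{-1}$, $c_{p,h}$ and $\gamma X$, followed by $\varepsilon X$. The first three are the structures of $p$, $Ah$ and $p^*X$. By \eqref{e:comp} and \eqref{e:mate}, this is the first assertion.

It follows that $\lambda_X(f)=\widehat f\cdot(Aj^*\cdot p^*)X$. In $\Lx$, the arrow $Aj^*\cdot p^*$ is right adjoint to $p\cdot Aj\cong1_A$, so it is isomorphic to $1_A$. Hence $\lambda_X(f)\cong\widehat f$ naturally in $f$. By Lemma \ref{l:free}, $\lambda_X$ is fully faithful and its essential image consists of the strong Hopf modules.

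Finally, the action $\nu$ of any Hopf module is a morphism of algebras $F_X(h)\to(h,\nu)$, so it is equivariant. By \eqref{e:mate}, $\bar h$ is equivariant too. Thus $h$ is strong as soon as $\bar h$ is invertible.
\end{proof}

\section{Left autonomous pseudomonoids}\label{s:aut}

Suppose that $A$ has a \emph{right bidual} $\Ac$. This means that there are 1-cells $e:A\Ac\to I$ and $n:I\to\Ac A$, and invertible 2-cells $\sigma:eA\cdot An\Rightarrow1_A$ and $\tau:1_{\Ac}\Rightarrow\Ac e\cdot n\Ac$, subject to two equations. The one we need says that
\begin{equation}\label{e:swallow}
n\xrightarrow{\tau A}\Ac eA\cdot n\Ac A\cdot n
\xrightarrow{c_{n,n}}\Ac eA\cdot\Ac An\cdot n\xrightarrow{\Ac\sigma}n
\end{equation}
is the identity. The functor
\[
\M(X\Ac,Y)\to\M(X,YA),\qquad u\mapsto u^\sharp=uA\cdot Xn,
\]
is an equivalence: $\sigma$, $\tau$ and the interchangers exhibit $v\mapsto Ye\cdot v\Ac$ as a pseudoinverse. We have $(w\cdot u)^\sharp=wA\cdot u^\sharp$, $(Zu)^\sharp=Zu^\sharp$ and $\sigma:e^\sharp\cong1_A$. There are also isomorphisms, natural in $u$ and $x$,
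\begin{equation}\label{e:slide}
uA\cdot c_{x,n}:(u\cdot x\Ac)^\sharp\Rightarrow u^\sharp\cdot x .
\end{equation}

Given a 1-cell $d:\Ac\to A$, we abbreviate
\[
s=d^\sharp:I\to AA,\qquad b=\widehat d:A\Ac\to A,\qquad q=\widehat s:A\to AA .
\]
Then $q=bA\cdot An=b^\sharp$, and this is an equality of strong arrows.

\begin{defn}[\cite{DMS}]
A \emph{left dualization} is a 1-cell $d:\Ac\to A$ with 2-cells $\alpha:p\cdot s\Rightarrow j$ and $\beta:j\cdot e\Rightarrow b$ such that the following composites are identities:
\begin{align*}
D_1:\ 1_A&\xrightarrow{l^{-1},\ \sigma^{-1}}p\cdot jA\cdot e^\sharp
\xrightarrow{\beta^\sharp}p\cdot pA\cdot As
\xrightarrow{\phi}p\cdot A(p\cdot s)
\xrightarrow{A\alpha}p\cdot Aj\xrightarrow{r}1_A,\\
D_2:\ d&\xrightarrow{\tau,\ c_{d,e}}Ae\cdot s\Ac
\xrightarrow{r^{-1},\ A\beta}p\cdot Ab\cdot s\Ac
\xrightarrow{\bar b}b\cdot(p\cdot s)\Ac
\xrightarrow{\alpha\Ac}b\cdot j\Ac\xrightarrow{\iota_d}d .
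\end{align*}
The pseudomonoid $A$ is \emph{left autonomous} if it has a left dualization.
\end{defn}

Up to interchangers, $\bar b$ is $\phi^{-1}$ and $\iota_d$ is $l$. So these are the usual two identities for an evaluation $\alpha$ and a coevaluation $\beta$.

\begin{prop}\label{p:dual}
The pairs $(\alpha,\beta)$ making $d$ a left dualization correspond bijectively to the adjunctions $p\dashv q$ in $\Lx$.
\end{prop}
\begin{proof}
For arbitrary $\alpha$ and $\beta$, put $\beta'=\beta^\sharp\circ(jA\cdot\sigma^{-1}):jA\Rightarrow q$ and
\[
E=r\circ\widehat\alpha\circ(\phi\cdot As):p\cdot q\Rightarrow1_A,\qquad
H=\bar q\circ\widehat{\beta'}\circ r^{-1}A:1_{AA}\Rightarrow q\cdot p .
\]
The assignment $\beta\mapsto\beta'$ is bijective, and the outer factors of $E$ and $H$ are isomorphisms in $\Lx$. By Lemma \ref{l:free}, $(\alpha,\beta)\mapsto(E,H)$ is a bijection onto the pairs of equivariant 2-cells of these types. Since $\widehat{(-)}$ and $(-)^\sharp$ are faithful, it suffices to prove
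\begin{equation}\label{e:goal}
(E\cdot p)\circ(p\cdot H)=\widehat{D_1},\qquad
(q\cdot E)\circ(H\cdot q)=\widehat{D_2^\sharp}.
\end{equation}

The equivariance of $E$ and of $H$ says that
\[
(E\cdot p)\circ(p\cdot\bar q)=\widehat E\circ(\phi\cdot Aq),\qquad
(q\cdot\phi)\circ(H\cdot pA)=(\bar q\cdot Ap)\circ\widehat H .
\]
Substituting these and using the middle four interchange law, we get
\begin{align*}
(E\cdot p)\circ(p\cdot H)&=\widehat E\circ\widehat{p\cdot\beta'}\circ\bigl[(\phi\cdot AjA)\circ(p\cdot r^{-1}A)\bigr],\\
(q\cdot E)\circ(H\cdot q)&=\bigl[(q\cdot r)\circ(\bar q\cdot Aj)\bigr]\circ\widehat{q\cdot\alpha}\circ\widehat{H\cdot s}.
\end{align*}
The first bracket is $\widehat{l^{-1}}$ by \eqref{e:tri}, and $E\circ(p\cdot\beta')\circ l^{-1}$ is $D_1$ by definition. The second bracket is $\kappa_q=\widehat{\iota_s}$ by Lemma \ref{l:free}. So \eqref{e:goal} is reduced to $D_2^\sharp=\iota_s\circ(q\cdot\alpha)\circ(H\cdot s)$.

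Apply $(-)^\sharp$ to the five arrows of $D_2$, and transport them along the isomorphisms \eqref{e:slide} at the four intermediate 1-cells. We claim that the result is
\[
s\xrightarrow{A\sigma^{-1}}Ae^\sharp\cdot s
\xrightarrow{r^{-1}A,\ A\beta^\sharp}pA\cdot Aq\cdot s
\xrightarrow{\bar q}q\cdot p\cdot s
\xrightarrow{\alpha}q\cdot j\xrightarrow{\iota_s}s .
\]
For the second and fourth arrows this is the naturality of \eqref{e:slide}. For the third, split $c_{p\cdot s,n}$ into $c_{s,n}$ and $c_{p,n}$, and use $\bar q=(bA\cdot c_{p,n})\circ\bar b^{\,\sharp}$, which is \eqref{e:comp}. For the fifth, split the interchanger $c_{j,s}$ in $\iota_s$ into $c_{j,dA}$ and $c_{j,n}$. For the first, split $c_{s,n}$ into $c_{n,n}$ and $c_{d,An}$, and compose the transported arrow with $A\sigma\cdot s$. The interchangers $c_{d,eA}$ and $c_{d,An}$ paste to $c_{d,e^\sharp}$, and $(A\sigma\cdot dA)\circ c_{d,e^\sharp}=dA\cdot\Ac\sigma$ by naturality. What remains is \eqref{e:swallow} whiskered with $dA$, which is the identity.

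This proves the claim. The first three arrows of the displayed chain compose to $H\cdot s$, as required.
\end{proof}

\begin{obs}
The description quoted in \cite{LF} speaks only of adjunctions $p\dashv q$ in $\M$. Compatibility with the action has to be kept track of: already in a monoidal category, adjunctions $x\otimes-\dashv Rx\otimes-$ for all $x$ do not force the existence of duals \cite{HZ}. Below it is automatic, because every isomorphism of lax arrows we use is formed in $\Lx$.
\end{obs}

We can now prove the main theorem of \cite{LF}.

\begin{thm}[L\'opez Franco]\label{t:main}
For a map pseudomonoid $A$ with a right bidual in a Gray monoid $\M$, the following conditions are equivalent.
\begin{enumerate}
\item $A$ is left autonomous.
\item $\gamma$ is invertible.
\item $\omega$ is invertible.
\item $A$ satisfies the theorem of Hopf modules.
\item $\lambda_{\Ac}:\M(\Ac,A)\to\M(A\Ac,A)^{\theta_{\Ac}}$ is an equivalence.
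\end{enumerate}
\end{thm}
\begin{proof}
We use Lemmas \ref{l:closed} and \ref{l:gamma} without further mention.

$(1)\Rightarrow(2)$. By Proposition \ref{p:dual}, $p$ has a strong right adjoint $q$ in $\Lx$. Then $p^*\cong q$ in $\Lx$, so $p^*$ is strong.

$(2)\Rightarrow(4)$. Since $p^*$ is strong, so is every free Hopf module $p\cdot Ah\cdot p^*X$. Like any algebra for a monad, a Hopf module $(h,\nu)$ has a presentation
\[
\theta_X^2(h)\rightrightarrows\theta_X(h)\xrightarrow{\nu}h
\]
by free algebras, which is a split coequalizer in $\M(AX,A)$ \cite[VI.7]{ML}. The functors $p\cdot A(-)$ and $(-)\cdot pX$ therefore both take it to coequalizers. By \eqref{e:equiv}, the structures of the three Hopf modules form a morphism between these two coequalizer diagrams. The first two structures are invertible, and hence so is $\bar h$. By Proposition \ref{p:hopf}, $\lambda_X$ is an equivalence.

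$(4)\Rightarrow(5)$. Take $X=\Ac$.

$(5)\Rightarrow(3)$. The lax arrow $k=Ae\cdot p^*\Ac$ is isomorphic, via $r$, to the Hopf module $F_{\Ac}(j\cdot e)=p\cdot Aj\cdot Ae\cdot p^*\Ac$. So $k$ is strong by Proposition \ref{p:hopf}. The 2-cells $c_{p^*,n}$ and $A\sigma$ give isomorphisms in $\Lx$
\[
kA\cdot An=AeA\cdot p^*\Ac A\cdot An\cong A(eA\cdot An)\cdot p^*\cong p^* .
\]
Thus $p^*$ is strong, and $\omega=\kappa_{p^*}$ is invertible.

$(3)\Rightarrow(1)$. Put $d=Ae\cdot(p^*\cdot j)\Ac$, so that $s=d^\sharp\cong p^*\cdot j$. Then $\omega$ gives an isomorphism $q\cong\widehat{p^*\cdot j}\cong p^*$ in $\Lx$. Hence $p\dashv q$ in $\Lx$, and $d$ is a left dualization by Proposition \ref{p:dual}.
\end{proof}

The internal form of the theorem follows as in \cite{LF}. The equivalences $\M(AX,A)\simeq\M(X,\Ac A)$ given by $h\mapsto\Ac h\cdot nX$ are pseudonatural in $X$. By the bicategorical Yoneda lemma, $\theta$ is then represented by a monad $t$ on $\Ac A$. An Eilenberg--Moore construction for $t$ is called a \emph{Hopf module construction} for $A$. The Hopf module $\lambda_A(1_A)\cong p$ corresponds to a $t$-algebra structure on $\Ac p\cdot nA:A\to\Ac A$.

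\begin{cor}
The pseudomonoid $A$ is left autonomous if and only if this $t$-algebra is a Hopf module construction for $A$.
\end{cor}
\begin{proof}
By the Yoneda lemma, the transformation $\M(-,A)\to\M(-,\Ac A)^{\M(-,t)}$ induced by this algebra corresponds to $\lambda$. The algebra is an Eilenberg--Moore construction exactly when that transformation is an equivalence. Now apply Theorem \ref{t:main}.
\end{proof}

\end{document}
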